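\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\nat}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Btn}[1]{\Big|\!\Big|\!\Big|#1\Big|\!\Big|\!\Big|}

\begin{document}
\title[A short proof of the Odell--Schlumprecht theorem]
{A short proof of the Odell--Schlumprecht theorem on $(p,q)$-tree estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odell and Schlumprecht showed that the separable reflexive spaces with
$(p,q)$-tree estimates are exactly the subspaces, and exactly the quotients,
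of reflexive spaces having a finite dimensional decomposition with
$(p,q)$-estimates. We prove this for all $1\le q\le p\le\infty$ by a single
construction, using only textbook facts. In particular Zippin's embedding
theorem is not needed. The existence of a separable reflexive space containing
all separable uniformly convex spaces follows.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J.~Bourgain \cite{B}, a separable Banach space cannot contain
all separable reflexive spaces without containing $C[0,1]$. Bourgain asked
whether the separable uniformly convex spaces, at least, fit into one separable
reflexive space. S.~Prus \cite{P} found such a space for the Banach spaces
which have a finite dimensional decomposition (FDD) of the following kind, with
$1<q\le p<\infty$.

\begin{defn}
Let $(F_k)$ be an FDD. An \emph{interval} is a finite nonempty set $I$ of
consecutive positive integers, and $P_I$ is the coordinate projection onto
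$\bigoplus_{k\in I}F_k$. Vectors $x_1,\dots,x_n$ form a \emph{block sequence}
if they are supported on intervals $I_1<\dots<I_n$. For
$1\le q\le p\le\infty$ and $C\ge1$, the FDD satisfies
\emph{$C$-$(p,q)$-estimates} if every block sequence obeys
\begin{equation}\label{pq}
C^{-1}\Big(\sum\|x_i\|^p\Big)^{1/p}\le\Big\|\sum x_i\Big\|
\le C\Big(\sum\|x_i\|^q\Big)^{1/q}.
\end{equation}
\end{defn}

An infinite exponent stands for a maximum, and $C$ is omitted when its value
does not matter. All spaces are real and separable.

E.~Odell and Th.~Schlumprecht \cite{OS2} answered Bourgain's question in full.

\begin{thm}[\cite{OS2}]\label{universal}
All separable superreflexive spaces, and in particular all separable uniformly
convex spaces, embed isomorphically into one separable reflexive space.
\end{thm}

They derived this from their main theorem, which describes the subspaces of
Prus' spaces without reference to coordinates.

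\begin{defn}
Let $T_\infty$ be the set of nonempty finite strictly increasing sequences in
$\nat$. A family $(x_\alpha)_{\alpha\in T_\infty}$ in the unit sphere $S_X$ is
a \emph{weakly null tree} if $x_{(\alpha,n)}\to0$ weakly as $n\to\infty$, for
each $\alpha\in T_\infty\cup\{\emptyset\}$. Its \emph{branches} are the
sequences $(x_{(n_1,\dots,n_i)})_{i=1}^\infty$ with $n_1<n_2<\cdots$. Consider
the following two conditions on a sequence $(y_i)$, each required for all
finitely supported scalar sequences $a=(a_i)$:
$$
\text{(L)}\quad \Big\|\sum a_iy_i\Big\|\ge C^{-1}\|a\|_p,\qquad\qquad
\text{(U)}\quad \Big\|\sum a_iy_i\Big\|\le C\|a\|_q .
$$
The space $X$ satisfies \emph{$C$-$(p,q)$-tree estimates} if each weakly null
tree in $S_X$ has a branch with (L) and a branch with (U).
\end{defn}

\begin{thm}[\cite{OS2}]\label{main}
For a separable reflexive space $X$ and $1\le q\le p\le\infty$, these three
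conditions are equivalent.
\begin{itemize}
\item[a)] $X$ satisfies $(p,q)$-tree estimates.
\item[b)] Some reflexive space with an FDD satisfying $(p,q)$-estimates has a
subspace isomorphic to $X$.
\item[c)] Some reflexive space with an FDD satisfying $(p,q)$-estimates has a
quotient isomorphic to $X$.
\end{itemize}
\end{thm}

Theorem~\ref{universal} is deduced as in \cite{OS2}. If $X$ is superreflexive,
there are $C$ and $1<q\le p<\infty$ such that all normalized $2$-basic sequences
in $X$ satisfy (L) and (U) (\cite{GG}, \cite{J1}). By Mazur's argument every
weakly null tree in $S_X$ has a $2$-basic branch. So a) holds, hence b) holds,
and Prus' theorem applies. For completeness we prove Prus' theorem too, as
Proposition~\ref{prus}.

Our purpose is to give a short proof of Theorem~\ref{main}. The proof in
\cite{OS2} begins with Zippin's theorem \cite{Z} that $X$ embeds into a
reflexive space with an FDD. Using blocking results from \cite{Jo}, \cite{JZ}
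and \cite{OS1}, it establishes an embedding theorem and a separate quotient
theorem for lower estimates. These are then combined by means of a duality
lemma for trees and a renorming. The generalizations in \cite{OSZ1,OSZ2} also
work by renorming a superspace with an FDD. P.~Dodos and V.~Ferenczi \cite{DF}
reproved Theorem~\ref{universal} by descriptive set theory, but their method
does not give Theorem~\ref{main}.

Here we build one space, directly from $X$. It maps onto $X$ and has both
estimates at once. The embedding comes from the same construction applied to
$X^*$. The exponents $1$ and $\infty$ need no separate treatment.

\section{The Proof}

The closest earlier work is Schlumprecht's proof of Zippin's theorem \cite{S}.
Our space is essentially the dual of the one that \cite[Section~3]{S} attaches
to $X^*$. The overlapping blocks of a Markushevich basis, the use of vectors
with a gap in each of a sequence of windows, and property (A2) below are taken
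from there. Superspaces with an FDD were avoided in related problems by Kalton
and Werner \cite{KW} and by Johnson and Zheng \cite{JZh}. The main results of
\cite{S} concern the Szlenk index and unconditionality. What we add is that, in
its quotient form, the construction inherits both estimates by convexity alone,
and that its reflexivity and the existence of the gaps have very short proofs
by weak compactness. This gives the following result, from which
Theorem~\ref{main} follows by routine duality.

\begin{thm}\label{central}
If a separable reflexive space $X$ satisfies $(p,q)$-tree estimates, where
$1\le q\le p\le\infty$, then there is a bounded operator onto $X$ from a
reflexive space with an FDD satisfying $(p,q)$-estimates.
\end{thm}

We use three classical facts. Every infinite dimensional separable space has a
\emph{Markushevich basis}, that is, a biorthogonal system
$(e_i,e_i^*)_{i\ge1}$ such that the $e_i$ have dense span and the $e_i^*$
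separate points \cite[Section~1.f]{LT}. A set in a Banach space is relatively
weakly compact if and only if each sequence in it has a weakly convergent
subsequence (Eberlein--\v Smulian). The closed convex hull of such a set is
weakly compact (Krein). For the last two see \cite[Section~V.6]{DS}.

A finite dimensional space is its own FDD, so let $X$ be infinite dimensional
and reflexive, with $C_0$-$(p,q)$-tree estimates. Put $C=2C_0$ and fix a
Markushevich basis of $X$. If $(x_n)$ is bounded and $e_i^*(x_n)\to e_i^*(x)$
for all $i$, then $x_n\to x$ weakly, because $x$ is the only possible weak
cluster point.

\begin{defn}
Given integers $0=m_{-1}<m_0<m_1<\cdots$, put
$$
E_j=\spa\{e_i:m_{j-1}<i\le m_j\}\quad(j\ge0),\qquad
E(a,b)=\spa\{E_j:a<j<b\}.
$$
We call $x_1,\dots,x_n$ a \emph{skipped block sequence} if there are
$0\le j_0<j_1<\dots<j_n$ with $x_i\in E(j_{i-1},j_i)$ for all $i$.
\end{defn}

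The first lemma is the familiar passage from trees to skipped blocks; compare
\cite[Theorem~3.3]{OS1} and \cite[Section~6]{S}. Its proof is the usual
argument for closed games, written out for the case at hand.

\begin{lem}\label{blocks}
The integers $m_j$ can be chosen so that every skipped block sequence
satisfies \eqref{pq}.
\end{lem}

\begin{proof}
We use (L) and (U) with constant $C_0$. Call a finite sequence $s$ in $S_X$
\emph{good} if every weakly null tree in $S_X$ has branches $b$ and $b'$ such
that the concatenation $(s,b)$ satisfies (L) and $(s,b')$ satisfies (U). The
empty sequence is good by hypothesis. A good sequence itself satisfies (L) and
(U), since weakly null trees exist: take
$x_{(n_1,\dots,n_k)}=e_{n_k}/\|e_{n_k}\|$.

We claim that for each good $s$ there is $N(s)\in\nat$ such that $(s,y)$ is
good for every unit vector $y\in\spa\{e_i:i>N(s)\}$. Otherwise there is a
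weakly null sequence $(y_n)$ in $S_X$ with no $(s,y_n)$ good. After passing to
a subsequence, the same condition is at fault for all $n$, say (L); the other
case is identical. So for each $n$ there is a weakly null tree $(x^n_\alpha)$
such that $(s,y_n,b)$ fails (L) for all of its branches $b$. Put $x_{(n)}=y_n$
and $x_{(n,\alpha)}=x^n_\alpha$. This is a weakly null tree, and it shows that
$s$ is not good. The claim follows.

Let $m_0=N(\emptyset)$. Once $m_0,\dots,m_{j-1}$ are chosen, the spaces $E(a,j)$
with $0\le a<j$ are determined. Fix a finite $2^{-j}C^{-1}$-net $D(a,j)$ in the
unit sphere of each. Then take $m_j>m_{j-1}$ with $m_j\ge N(s)$ for each of the
finitely many good sequences
$$
s\in D(j_0,j_1)\times\dots\times D(j_{n-1},j_n),\qquad 0\le j_0<\dots<j_n=j .
$$

Let $x_i\in E(j_{i-1},j_i)$, $1\le i\le n$, be a skipped block sequence.
Deleting zero terms, we may assume that $a_i=\|x_i\|>0$. Choose
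$y_i\in D(j_{i-1},j_i)$ within $2^{-j_i}C^{-1}$ of $x_i/a_i$. If
$(y_1,\dots,y_{i-1})$ is good, then $N(y_1,\dots,y_{i-1})\le m_{j_{i-1}}$, so
$(y_1,\dots,y_i)$ is good. By induction $(y_1,\dots,y_n)$ is good, and so it
satisfies (L) and (U). Since
$$
\Big\|\sum x_i-\sum a_iy_i\Big\|\le\frac1{2C_0}\max_i a_i ,
$$
we obtain \eqref{pq} with $C=2C_0$.
\end{proof}

Fix these $m_j$. For $J\subseteq\{0,1,2,\dots\}$ let
$X_J=\spa\{E_j:j\notin J\}$, with no closure taken. Put
$Y=\overline{X_{\{0\}}}$, so that $X=E_0\oplus Y$. The next lemma is a form of
Johnson's gap argument \cite{Jo}; compare \cite[Lemmas~3.1 and~3.2]{S}.

\begin{lem}\label{gaps}
There are finite nonempty sets of integers $W_0=\{0\},W_1,W_2,\dots$ with
$\max W_{k-1}+1<\min W_k$ and the following property. For each $x\in B_Y$ there
is a set $J=\{j_0,j_1,\dots\}$, with $j_k\in W_k$ for all $k$, such that
$\dist(x,X_J)<1/2$.
\end{lem}

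\begin{proof}
Suppose that $W_0,\dots,W_{k-1}$ are chosen, and let $H=\{j_0,\dots,j_{k-1}\}$
with $j_i\in W_i$. Consider the sets
$$
O_j=\{x\in X:\dist(x,X_{H\cup\{j\}})<2^{-k-1}\},\qquad j>\max W_{k-1}+1 .
$$
They are weakly open, because $\overline{X_{H\cup\{j\}}}$ has finite
codimension. They cover $\overline{X_H}$, because each vector of $X_H$ lies in
$X_{H\cup\{j\}}$ for all large $j$. So finitely many of them cover the weakly
compact set $2B_X\cap\overline{X_H}$. Do this for each of the finitely many
$H$, and let $W_k$ consist of all the indices $j$ used.

Given $x=x_0\in B_Y$, we can now choose successively $j_k\in W_k$ and
$x_k\in X_{\{j_0,\dots,j_k\}}$ with $\|x_k-x_{k-1}\|<2^{-k-1}$ for $k\ge1$.
These vectors stay in $2B_X$ and converge to some $y$ with $\|x-y\|<1/2$. It
remains to see that $y\in\overline{X_J}$. Write $x_k=v_k+w_k$, with
$v_k\in E(0,j_k)$ and $w_k\in\spa\{E_j:j>j_k\}$. Then $v_k\in X_J$, and
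$\|v_k\|\le C\|x_k\|\le2C$ by Lemma~\ref{blocks}. For each $i$ we have
$e_i^*(v_k)=e_i^*(x_k)$ when $k$ is large. Hence $v_k\to y$ weakly, and
$y\in\overline{X_J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{central}]
From now on $J$ denotes a set $\{j_0,j_1,\dots\}$ with $j_k\in W_k$ for all
$k$. Put
$$
F_k=E(\min W_{k-1},\max W_k)\qquad(k\ge1).
$$
These subspaces of $X$ may overlap. Let $Z_{00}$ be their external direct sum,
the space of finitely supported sequences $z=(z(k))_{k\ge1}$ with
$z(k)\in F_k$. Define
$$
Qz=\sum_kz(k)\in Y,\qquad
Z_J=\{z\in Z_{00}:z(k)\in E(j_{k-1},j_k)\text{ for all }k\}.
$$
Then $Q$ maps the linear space $Z_J$ onto $X_J$. Call a vector an \emph{atom}
if it belongs to some $Z_J$. Call intervals $I_1<I_2<\cdots$ \emph{separated}
if $\max I_i+1<\min I_{i+1}$ for all $i$. Atoms have two properties.
\begin{itemize}
\item[(A1)] If $u\in Z_J$ and $I_1<\dots<I_n$ are intervals, then each
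$P_{I_i}u$ lies in $Z_J$, and $(QP_{I_i}u)_{i=1}^n$ is a skipped block sequence.
\item[(A2)] Finitely or infinitely many atoms supported on separated intervals
all lie in one $Z_J$.
\end{itemize}
The first is clear from the definitions. For the second, note that whether a
vector supported on $[a,b]$ lies in $Z_J$ depends only on $j_{a-1},\dots,j_b$.
For separated intervals these groups of entries are disjoint, so they can be
prescribed independently.

A vector with only one nonzero coordinate is an atom, so every $z\in Z_{00}$ is
a finite sum of atoms. Define a seminorm by
$$
\tn z=\inf\Big\{\sum_{r=1}^m\|Qu_r\|:\ m\in\nat,\ z=\sum_{r=1}^mu_r,\
\text{each }u_r\text{ an atom}\Big\}.
$$
By the triangle inequality in $X$,
\begin{equation}\label{isom}
\|Qz\|\le\tn z,\quad\text{with equality if $z$ is an atom.}
\end{equation}

\smallskip\noindent\emph{The lower estimate.}
For intervals $I_1<\dots<I_n$ and $z\in Z_{00}$ we have
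\begin{equation}\label{lower}
\Big(\sum_i\tn{P_{I_i}z}^p\Big)^{1/p}\le C\tn z .
\end{equation}
If $z$ is an atom, add intervals until they cover its support, and apply (A1),
\eqref{isom} and Lemma~\ref{blocks}. The general case follows from the
definition of $\tn z$, since the left side of \eqref{lower} is a seminorm
in $z$.

In particular $\tn{P_Iz}\le C\tn z$ for every interval $I$, and
$\|z(k)\|\le C\tn z$ for every $k$. So $\tn\cdot$ is a norm, and $(F_k)$ is an
FDD of the completion $Z$ of $Z_{00}$ which satisfies the lower estimate. Let
$K$ be the set of atoms of norm at most $1$. By the definition of the norm,
\begin{equation}\label{hull}
\{z\in Z_{00}:\tn z<1\}\subseteq\conv K,\qquad\text{so}\qquad
B_Z=\overline{\conv}\,K .
\end{equation}

\smallskip\noindent\emph{The upper estimate.}
Let $z_1,\dots,z_n$ be supported on separated intervals $I_1<\dots<I_n$, and let
$t_i>\tn{z_i}$. Let $A_i$ be the set of atoms supported on $I_i$ with norm at
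most $Ct_i$. By \eqref{hull} we have $z_i\in t_i\conv K$, and applying $P_{I_i}$
gives $z_i\in\conv A_i$. Hence $\sum z_i\in\conv(A_1+\dots+A_n)$. If
$u_i\in A_i$ for each $i$, then $\sum u_i$ is an atom by (A2). So \eqref{isom},
(A1) and Lemma~\ref{blocks} give
$$
\Btn{\sum u_i}=\Big\|\sum Qu_i\Big\|\le C^2\Big(\sum t_i^q\Big)^{1/q}.
$$
Therefore $\tn{\sum z_i}\le C^2(\sum\tn{z_i}^q)^{1/q}$. Splitting an arbitrary
block sequence into its odd and even terms gives the upper estimate with
constant $2C^2$.

\smallskip\noindent\emph{Reflexivity.}
By \eqref{hull} and the theorems of Eberlein--\v Smulian and Krein, it is enough
to show that every sequence $(u_n)$ in $K$ has a weakly convergent subsequence.
Say $u_n\in Z_{J_n}$. As the sets $W_k$ are finite, we may assume by a diagonal
argument that $J_n$ converges, entry by entry, to some $J$. We can then choose
recursively a further subsequence, still written $(u_n)$, and integers
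$a_1=1$, $a_{n+1}>a_n+1$, such that $J_n$ agrees with $J$ in the entries
$0,\dots,a_n$ and $u_n$ is supported on $[1,a_{n+1})$. Thus
$$
u_n=P_{[1,a_n]}u_n+P_{(a_n,a_{n+1})}u_n .
$$
The first summands all lie in $Z_J$. The second summands are atoms supported on
separated intervals, so by (A2) they all lie in one $Z_{J'}$. Both sequences are
bounded by $C$. By \eqref{isom}, the closures of $Z_J$ and $Z_{J'}$ are
isometric to subspaces of $X$, so they are reflexive. Hence both summands
converge weakly along a common subsequence.

\smallskip\noindent\emph{Surjectivity.}
By \eqref{isom}, $Q$ extends to a contraction from $Z$ to $Y$. Let $x\in B_Y$.
By Lemma~\ref{gaps} there is an atom $u$ with $\|x-Qu\|<1/2$, and then
$\tn u=\|Qu\|<3/2$. Iterating and summing a geometric series gives
$B_Y\subseteq Q(3B_Z)$.

Finally, $(e,z)\mapsto e+Qz$ maps the reflexive space $E_0\oplus_1Z$ onto $X$,
and the FDD $(E_0,F_1,F_2,\dots)$ of this space satisfies
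$(2C^2+1)$-$(p,q)$-estimates.
\end{proof}

Two standard observations complete the proof of Theorem~\ref{main}. The first
is due to Prus \cite{P}. Primes denote conjugate exponents.

\begin{lem}\label{standard}
Let $Z$ be a reflexive space with an FDD $(F_k)$ satisfying
$C$-$(p,q)$-estimates.
\begin{itemize}
\item[i)] $Z^*$ has an FDD satisfying $(q',p')$-estimates.
\item[ii)] Every space $X$ which embeds isomorphically into $Z$ satisfies
$(p,q)$-tree estimates.
\end{itemize}
\end{lem}

\begin{proof}
i) The lower estimate gives $(\sum\|P_{I_i}z\|^p)^{1/p}\le C\|z\|$ for all
$z\in Z$ and all intervals $I_1<\dots<I_n$. In particular $\|P_I\|\le C$. The
spaces $P_{\{k\}}^*Z^*$ separate the points of $Z$. By reflexivity their span is
dense, so they form an FDD of $Z^*$. Let $f=\sum f_i$ with $f_i=P_{I_i}^*f_i$.
By H\"older's inequality,
$$
|f(z)|=\Big|\sum f_i(P_{I_i}z)\Big|\le C\Big(\sum\|f_i\|^{p'}\Big)^{1/p'}\|z\| .
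$$
This is the upper estimate. Next take $z_i\in B_Z$ with $f_i(z_i)=\|f_i\|$. If
$\|a\|_q\le1$, then $z=\sum a_iP_{I_i}z_i$ has norm at most $C^2$, and
$f(z)=\sum a_i\|f_i\|$. Hence $(\sum\|f_i\|^{q'})^{1/q'}\le C^2\|f\|$.

ii) Let $T:X\to Z$ satisfy $\|x\|\le\|Tx\|\le M\|x\|$, and take a weakly null
tree in $S_X$. Each $P_{[1,k]}T$ has finite rank, so it sends weakly null
sequences to norm null sequences. We can therefore choose recursively a branch
$(y_i)$ and integers $0=k_0<k_1<\cdots$ such that the vectors
$z_i=P_{(k_{i-1},k_i]}Ty_i$ satisfy $\|Ty_i-z_i\|<2^{-i}/(4C)$. Then
$1/2\le\|z_i\|\le2M$ and $\|\sum a_i(Ty_i-z_i)\|\le\|a\|_\infty/(4C)$. Applying
\eqref{pq} to $(a_iz_i)$ shows that $(y_i)$ satisfies (L) and (U) with constant
$4CM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication a) $\Rightarrow$ c) is Theorem~\ref{central}, and
b) $\Rightarrow$ a) is Lemma~\ref{standard}~ii).

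c) $\Rightarrow$ b). Let $X$ be a quotient of a space $Z$ as in c). Then $X^*$
embeds into $Z^*$, so $X^*$ satisfies $(q',p')$-tree estimates by the two parts
of Lemma~\ref{standard}. By Theorem~\ref{central}, $X^*$ is isomorphic to a
quotient of a reflexive space $V$ with an FDD satisfying $(q',p')$-estimates.
Hence $X=X^{**}$ embeds into $V^*$, which has an FDD satisfying
$(p,q)$-estimates by Lemma~\ref{standard}~i).
\end{proof}

\begin{remark}
The proof shows that a)--c) are also equivalent to $(q',p')$-tree estimates for
$X^*$. Moreover, every space satisfies $(\infty,1)$-tree estimates, as one sees
by taking $2$-basic branches. So the case $p=\infty$, $q=1$ reproves Zippin's
theorem that every separable reflexive space embeds into a reflexive space with
an FDD.
\end{remark}

We finish with the result of Prus that was used to pass from
Theorem~\ref{main} to Theorem~\ref{universal}. No novelty is claimed here. The
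argument combines the method of Schechtman \cite{Sc} for universal bases with a
James tree norm \cite{J2}. The use of Minkowski's inequality is the one that
\cite{OS2} attributes to Johnson and Schechtman.

\begin{prop}[\cite{P}]\label{prus}
There is a separable reflexive space $U$ which contains an isomorphic copy of
every space having an FDD with $(p,q)$-estimates for some $1<q\le p<\infty$.
\end{prop}

\begin{proof}
Fix a countable dense set $D\subseteq C[0,1]$, and let $\G$ be the family of
nonzero subspaces spanned by finite subsets of $D$. For an integer $n\ge2$, let
$\T_n$ be the countable tree, ordered by extension, of all nonempty finite
sequences $t=(G_1,\dots,G_k)$ in $\G$ which satisfy $n$-$(n,n')$-estimates.
Write $G_t$ for the last entry of $t$. Enumerate $\T_n$ so that each node comes
after its predecessors. A \emph{segment} is a set $S=\{t:t'\le t\le t''\}$,
possibly empty. For a finitely supported family $z=(z(t))_{t\in\T_n}$ with
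$z(t)\in G_t$, put
$$
S(z)=\sum_{t\in S}z(t)\in C[0,1],\qquad
\|z\|=\sup\Big(\sum_r\|S_r(z)\|^n\Big)^{1/n},
$$
the supremum being over finite families of pairwise disjoint segments. Let $U_n$
be the completion.

Let $(z_i)$ be a block sequence for the enumeration. An interval of the
enumeration meets a segment in a segment, so $\|\sum z_i\|^n\ge\sum\|z_i\|^n$.
Moreover $(S(z_i))_i$ is a block sequence with respect to the last node of $S$.
Hence, by Minkowski's inequality for the exponent $n/n'\ge1$,
$$
\Big(\sum_r\Big\|\sum_iS_r(z_i)\Big\|^n\Big)^{1/n}
\le n\Big(\sum_r\Big(\sum_i\|S_r(z_i)\|^{n'}\Big)^{n/n'}\Big)^{1/n}
\le n\Big(\sum_i\|z_i\|^{n'}\Big)^{1/n'} .
$$
So $(G_t)$ is an FDD of $U_n$ with $(n,n')$-estimates. It is therefore boundedly
complete and shrinking, and $U_n$ is reflexive. Let
$U=(\sum_{n\ge2}U_n)_{\ell_2}$.

Let $Z$ have an FDD $(F_k)$ with $(p,q)$-estimates, $1<q\le p<\infty$. By the
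Banach--Mazur theorem we may assume $Z\subseteq C[0,1]$. Let $(f_i)$ be a union
of bases of the $F_k$, with biorthogonal functionals $f_i^*\in Z^*$. Choose
$g_i\in D$ with $\sum\|f_i^*\|\,\|g_i-f_i\|<1/2$. Then
$z\mapsto z+\sum f_i^*(z)(g_i-f_i)$ is an isomorphic embedding which carries
each $F_k$ onto some $G_k\in\G$. If $n$ is large enough, all the nodes
$(G_1,\dots,G_k)$ belong to $\T_n$. For $z$ finitely supported on these nodes,
the lower estimate for $(G_k)$ gives
$$
\Big\|\sum_tz(t)\Big\|\le\|z\|\le n\Big\|\sum_tz(t)\Big\| .
$$
Thus $Z$ embeds into $U_n$, and so into $U$.
\end{proof}

\end{document}
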